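\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\II}{\mathrm{II}}

\title[Sharp solvability of the second boundary value problem]
{Sharp solvability conditions for the second boundary value problem of the Lagrangian mean curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Huang and Bao solved the second boundary value problem for the Lagrangian mean curvature equation when the prescribed vector $\kappa$ is small. We replace smallness by a curvature condition of Serrin type on the target domain and prove that this condition is optimal. For general phases we find the exact admissible oscillation, and for concave phases the exact admissible gradient. We show that the set of admissible $\kappa$ need not be star-shaped, and that a free boundary version of the problem is uniquely solvable for every $\kappa$.
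\end{abstract}
\maketitle

\section{Introduction}

This article studies the set of vectors $\kappa\in\R^n$, $n\ge2$, for which one can solve
\begin{equation}\label{P}
\left\{\begin{aligned}F[D^2u]&=\kappa\cdot x+c,\quad x\in\Omega,\\ Du(\Omega)&=\tO.\end{aligned}\right.
\end{equation}
Here and below, $\Omega,\tO\subset\R^n$ are bounded, smooth, uniformly convex domains, the constant $c$ is part of the unknown, and for a fixed $\tau\in(0,\frac\pi2]$,
\[
F[A]=\sum_{i=1}^n g(\lambda_i(A)),\qquad
g(\lambda)=\int_0^\lambda\frac{ds}{(1+s^2)\sin\tau+2s\cos\tau},\qquad \omega=g(+\infty).
\]
Up to an additive constant, $F$ is the operator $F_\tau$ of \cite{WHB}, as one sees by differentiation. For $\tau=\frac\pi2$ we have $g=\arctan$ and $\omega=\frac\pi2$. Unless stated otherwise, a \emph{solution} is a pair $(u,c)$ with $u\in C^\infty(\bar\Omega)$ and $D^2u>0$ on $\bar\Omega$. We write $K(\Omega,\tO)$ for the set of $\kappa$ such that \eqref{P} has a solution.

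The equation says that, in the metric $\sin\tau\,(dx^2+dy^2)+2\cos\tau\,dx\cdot dy$, the mean curvature vector of the graph of $Du$ is the normal part of $(0,\kappa)$. For $\kappa=0$ it goes back to Harvey and Lawson \cite{HL} and to Warren \cite{W}. The second boundary value problem was solved for the Monge--Amp\`ere equation by Delano\"e \cite{D}, Caffarelli \cite{C} and Urbas \cite{U}. Brendle and Warren \cite{BW} solved \eqref{P} for $\kappa=0$ and $\tau=\frac\pi2$, and Huang \cite{H} gave a parabolic proof. The other values of $\tau$, still with $\kappa=0$, were treated in \cite{HO,HY,CHY}. We denote the solution for $\kappa=0$ by $(u_0,c_0)$.

The closest earlier result is due to Wang, Huang and Bao \cite{WHB}, who proved that $K(\Omega,\tO)$ contains a neighbourhood of $0$. They also allow a concave right-hand side with small oscillation and small gradient. Their parabolic treatment \cite{WHB2} has hypotheses of the same kind, and we know of no later work that removes them.

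To state our results we need two quantities. For $f\in C^\infty(\bar\Omega)$ put
\[
c(f)=\sup_v\min_{\bar\Omega}\big(F[D^2v]-f\big),\qquad \vartheta(f)=c(f)+\min_{\bar\Omega}f,
\]
where $v$ runs over the uniformly convex functions in $C^2(\bar\Omega)$ with $Dv(\Omega)\subset\tO$. We shall see that $c(0)=c_0$. Hence
\begin{equation}\label{level}
c_0-\osc f\le\vartheta(f)\le n\omega-\osc f,
\end{equation}
and $c_0\ge F[A]$ whenever $A>0$ and a translate of $A\Omega$ lies in $\tO$. Next, let $\tilde\nu$ be the inward unit normal and $\II>0$ the second fundamental form of $\partial\tO$. For $y\in\partial\tO$ and $\vartheta\in\R$ define
\[
\cH_\vartheta(y)=\inf\big\{\tr\big(\II_y\,A^2g'(A)\big):\ A\ge0\text{ symmetric on }T_y\partial\tO,\ \tr g(A)\ge\vartheta\big\}.
\]
This is nondecreasing in $\vartheta$, positive for $\vartheta>0$, and equal to $+\infty$ for $\vartheta\ge(n-1)\omega$. If $n=2$, $\tau=\frac\pi2$ and $0<\vartheta<\frac\pi2$, it is $\sin^2\vartheta$ times the curvature of $\partial\tO$.

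\begin{theorem}\label{T1}
Suppose that $\vartheta(\kappa\cdot x)\ge\vartheta$, which holds for instance with $\vartheta=c_0-\osc_\Omega(\kappa\cdot x)$. If
\begin{equation}\label{S}
\kappa\cdot\tilde\nu\le\cH_\vartheta\quad\text{on }\partial\tO,
\end{equation}
then \eqref{P} has a solution, $c$ is unique, and $u$ is unique up to a constant. In particular, this is so whenever $\osc_\Omega(\kappa\cdot x)\le c_0-(n-1)\omega$.
\end{theorem}

Since $c_0>0$, the theorem covers all small $\kappa$. As $\vartheta\uparrow(n-1)\omega$, the function $\cH_\vartheta$ tends to $g'(0)\tr\II$, so \eqref{S} resembles Serrin's condition \cite{S} for the prescribed mean curvature equation. Like that condition, it is sharp.

\begin{theorem}\label{T2}
Let $0<\vartheta<(n-1)\omega$.
\begin{enumerate}
\item[(i)] Let $n=2$, and fix $\tO$ and $\kappa$. Then \eqref{P} is solvable on every $\Omega$ with $\vartheta(\kappa\cdot x)\ge\vartheta$ if and only if \eqref{S} holds.
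\item[(ii)] For all $n\ge2$ and $\eta>0$ there are $\Omega$, $\tO$ and $\kappa\notin K(\Omega,\tO)$ with $\osc_\Omega(\kappa\cdot x)\le c_0-\vartheta$ and $|\kappa|\le(1+\eta)\inf_{\partial\tO}\cH_\vartheta$.
\item[(iii)] Fix $\Omega,\tO,\kappa$. If $\osc_\Omega(\kappa\cdot x)<\omega$, then $\kappa\in K(\Omega,R\tO)$ for all large $R$. If $\osc_\Omega(\kappa\cdot x)>\omega$, then $\kappa\notin K(\Omega,R\tO)$ for all large $R$.
\item[(iv)] For every $n\ge2$ there are $\Omega,\tO$ and $\kappa\in K(\Omega,\tO)$ with $\kappa/2\notin K(\Omega,\tO)$.
\end{enumerate}
\end{theorem}

Part (iii) gives the exact range of $\kappa$ in the limit of large targets, where the oscillation hypothesis of \cite{WHB} only permits $|\kappa|=O(1/R)$. Part (iv) shows that, for a fixed pair of domains, solvability cannot in general be described by a critical size of $\kappa$, even one depending on the direction.

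The set $K(\Omega,\tO)$ is bounded because $0<F<n\omega$ on positive matrices. Nevertheless, every restriction on $\kappa$ disappears if $Du$ is allowed to reach $\partial\tO$ inside $\Omega$.

\begin{theorem}\label{T3}
Let $f\in C^\infty(\bar\Omega)$ be concave, for instance $f=\kappa\cdot x$ with any $\kappa\in\R^n$. There are a unique constant $c$ and a convex function $u\in C^{1,1}(\bar\Omega)$, unique up to a constant, such that
\begin{equation}\label{relax}
\left\{\begin{aligned}
&Du(\bar\Omega)=\overline{\tO},\qquad Du(\partial\Omega)\subset\partial\tO,\\
&F[D^2u]\ge f+c\quad\text{a.e. in }\Omega,\\
&F[D^2u]=f+c\quad\text{a.e. in }\Omega_f:=\{x:Du(x)\in\tO\}.
\end{aligned}\right.
\end{equation}
Moreover $c=c(f)$, $u\in C^\infty(\Omega_f)$, and $Du:\Omega_f\to\tO$ is a diffeomorphism.
\end{theorem}

When $f=\kappa\cdot x$ with $\kappa\in K(\Omega,\tO)$, this is the solution of \eqref{P}, and $\Omega_f=\Omega$. Problem \eqref{relax} is an eigenvalue problem with a gradient constraint. Such problems were studied on $\R^n$, for homogeneous operators, by Hynd \cite{Hy}.

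\begin{rem}
Theorem \ref{T5} below gives a necessary and sufficient condition for every fixed target and in every dimension, in the class of concave right-hand sides. We do not know whether Theorem \ref{T2}(i), where the right-hand side must be affine, extends to $n\ge3$.
\end{rem}

The article is arranged as follows. Section 2 states the results for general right-hand sides. Sections 3 and 4 contain the a priori estimates, and Section 5 the continuity method. Sharpness is proved in Sections 6 and 7, and Theorem \ref{T3} in Section 8.

Subscripts on functions denote derivatives, repeated indices are summed, and $x=(x',x_n)$. The inward unit normal of $\partial\Omega$ is $\nu$.

\section{A generalization of Theorem \ref{T1}}

For $f\in C^\infty(\bar\Omega)$ consider
\begin{equation}\label{Pf}
F[D^2u]=f(x)+c\ \text{ in }\Omega,\qquad Du(\Omega)=\tO.
\end{equation}

\begin{theorem}\label{T4}
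Problem \eqref{Pf} has a solution, unique up to adding a constant to $u$, in each of the following cases:
\begin{enumerate}
\item[(a)] $\vartheta(f)\ge(n-1)\omega$;
\item[(b)] $f$ is concave and $Df(x)\cdot\tilde\nu(y)\le\cH_{\vartheta(f)}(y)$ for all $x\in\partial\Omega$, $y\in\partial\tO$.
\end{enumerate}
\end{theorem}

Case (b) contains Theorem \ref{T1}. Case (a) needs neither concavity nor a bound on $Df$. The resulting bounds on $\osc f$ and $|Df|$ are both exact.

\begin{theorem}\label{T5}
\begin{enumerate}
\item[(i)] Fix $\Omega,\tO$ and $\delta>0$. Problem \eqref{Pf} is solvable for every smooth $f$ with $\osc f\le\delta$ if and only if $\delta\le c_0-(n-1)\omega$.
\item[(ii)] Fix $\tO$, $0<\vartheta<(n-1)\omega$ and $\ell>0$. Problem \eqref{Pf} is solvable for every $\Omega$ and every smooth concave $f$ with $\osc f\le c_0-\vartheta$ and $|Df|\le\ell$ if and only if $\ell\le\inf_{\partial\tO}\cH_\vartheta$.
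\end{enumerate}
\end{theorem}

We collect some preliminaries. On $[0,\infty)$ the function $g$ is increasing and concave, so $F$ is concave on nonnegative matrices. Also
\begin{equation}\label{dual}
g(\lambda)+g(1/\lambda)=\omega,\qquad \lambda^2g'(\lambda)=g'(1/\lambda)\le g'(0)\qquad(\lambda>0).
\end{equation}
We extend $g$ from $[0,\infty)$ to a smooth function on $\R$ with $g'>0$. Then $F$ is smooth and elliptic on all symmetric matrices. For Theorem \ref{T3} we also need, for $0\le\epsilon\le1$, the problem
\begin{equation}\label{Pe}
F_\epsilon[D^2u]=f+c,\quad Du(\Omega)=\tO,\qquad\text{where }F_\epsilon[A]=F[A]-\epsilon\tr A^{-1}.
\end{equation}
The operator $F_\epsilon$ is elliptic and concave on positive matrices.

Fix smooth defining functions $h$ of $\tO$ and $d$ of $\Omega$, positive inside, with $Dh=\tilde\nu$ on $\partial\tO$, $Dd=\nu$ on $\partial\Omega$, and $D^2h,D^2d\le-k_0I$ for some $k_0>0$. Write $\beta=Dh(Du)$. We call $u\in C^2(\bar\Omega)$ \emph{oblique} if $Du(\partial\Omega)\subset\partial\tO$ and $\beta\cdot\nu\ge0$ on $\partial\Omega$. Convexity is not required here.

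If $u$ solves \eqref{Pe}, then $G=h(Du)$ is positive in $\Omega$ and vanishes on $\partial\Omega$. Hence on $\partial\Omega$ there is a function $m\ge0$ such that
\begin{equation}\label{G}
DG=D^2u\,\beta=m\nu,\qquad G_{\xi\xi}=m\,d_{\xi\xi}\quad\text{for }\xi\perp\nu.
\end{equation}
In particular $m\,\beta\cdot\nu=u_{\beta\beta}>0$, so $\beta\cdot\nu>0$ and $u$ is oblique.

\begin{lemma}\label{comp}
Let $u$ be oblique, and let $v\in C^2(\bar\Omega)$ satisfy $Dv(\partial\Omega)\subset\overline{\tO}$. If $F[D^2u]\le F[D^2v]$ in $\Omega$, then $u-v$ is constant. The same holds for $F_\epsilon$ if $u$ and $v$ are uniformly convex.
\end{lemma}

\begin{proof}
Otherwise, by the strong maximum principle and Hopf's lemma, $u-v$ attains its minimum at a boundary point where $Dv=Du-t\nu$ with $t>0$. There $\tilde\nu(Du)\cdot(Dv-Du)\le0$ and $Dv\ne Du$. As $\tO$ is strictly convex, $Dv\notin\overline{\tO}$, a contradiction.
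\end{proof}

\begin{corollary}\label{uniq}
A solution of \eqref{Pf} has $c=c(f)$ and $\min F[D^2u]=\vartheta(f)$, and it is unique up to a constant. If $F[D^2w]-f$ is constant for some oblique function $w$ that is not convex, then \eqref{Pf} has no solution.
\end{corollary}

\begin{proof}
The lemma excludes $\min(F[D^2v]-f)>c$ for every competitor $v$ in the definition of $c(f)$, and $u$ is itself a competitor. For the other assertions, apply the lemma to the two oblique functions, letting the one with the smaller constant play the role of $u$.
\end{proof}

\section{The strict obliqueness estimate}

In this section and in Lemma \ref{C2}, $u$ is a solution of \eqref{Pe}, and $C$ depends only on $n,\tau,\Omega,\tO$ and a bound for $\|f\|_{C^2}$. Let $\lambda_i$ be the eigenvalues of $D^2u$, and put
\[
L=F_\epsilon^{ij}[D^2u]\,\partial_{ij},\qquad \cT=\sum_i\big(g'(\lambda_i)+\epsilon\lambda_i^{-2}\big).
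\]
The next lemma replaces the oscillation hypothesis of \cite{WHB}.

\begin{lemma}\label{trace}
$\cT\ge1/C$ in $\bar\Omega$.
\end{lemma}

\begin{proof}
By \eqref{dual},
\[
\sigma:=n\omega-f-c=\sum_i\big(g(1/\lambda_i)+\epsilon/\lambda_i\big)>0.
\]
Where $\sigma\le g(1)$, we have $1/\lambda_i\le1$, and concavity gives $g(1)/\lambda_i\le\sigma$ for all $i$. Let $\sigma_0=\sigma(x_0)$ be the minimum of $\sigma$, and put $\ell=1+\max|Df|$ and $r=g(1)/(2\ell)$. If $\sigma_0\le g(1)/2$, then
\[
|\tO|=\int_\Omega\det D^2u\ge\int_{\Omega\cap B_r(x_0)}\frac{g(1)^n\,dx}{(\sigma_0+\ell|x-x_0|)^n}.
\]
By the interior cone condition, the right side tends to $+\infty$ as $\sigma_0\to0$, uniformly in $x_0$. Thus $\sigma\ge1/C$. Since $\sigma\le n(g'(0)+1)/\lambda_{\min}$, we get $\lambda_{\min}\le C$ and $\cT\ge g'(C)$.
\end{proof}

With this bound we can follow the barrier argument of Brendle and Warren \cite[Section 2]{BW}. In contrast to the obliqueness proof in \cite{WHB}, it does not use the Legendre transform, and so it needs no smallness of $Df$.

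We have $Lu_k=f_k$ and $\sum(\lambda_i^2g'(\lambda_i)+\epsilon)\le C$. Hence, by Lemma \ref{trace}, every smooth function $\Phi(x,y)$ satisfies
\begin{equation}\label{Phi}
|L(\Phi(x,Du))|\le C\|\Phi\|_{C^2}\,\cT.
\end{equation}

\begin{lemma}\label{bar}
Suppose that $L\varphi\le M\cT$ with $M\ge0$, and that $\varphi|_{\partial\Omega}$ is minimal at $x_0$. Then $\varphi\ge\varphi(x_0)-CM$ in $\Omega$, and $D\varphi(x_0)=t\nu$ with $t\ge-CM$.
\end{lemma}

\begin{proof}
Since $Ld\le-k_0\cT$, the function $\varphi+Md/k_0$ is a supersolution. So its minimum over $\bar\Omega$ is attained at $x_0$.
\end{proof}

\begin{lemma}\label{obl}
On $\partial\Omega$ we have $m\le C$ and $\beta\cdot\nu\ge1/C$.
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{bar} for $\varphi=-G$. Let $\chi=Dh(Du)\cdot Dd$, and let $\chi|_{\partial\Omega}$ be minimal at $x_0$. By \eqref{Phi} and Lemma \ref{bar}, $D\chi(x_0)=t\nu$ with $t\ge-C$. Using \eqref{G}, we find at $x_0$
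\[
-C\chi\le t\chi=\beta\cdot D\chi=m\,D^2h(\nu,\nu)+D^2d(\beta,\beta)\le-k_0.\qedhere
\]
\end{proof}

\section{The $C^2$ estimate}

The upper bound for $D^2u$ holds for all $f$. The proof follows \cite{U,BW}.

\begin{lemma}\label{C2}
$D^2u\le CI$ in $\bar\Omega$.
\end{lemma}

\begin{proof}
By concavity, $Lu_{ee}\ge f_{ee}\ge-C\cT$ for every unit vector $e$. By Lemma \ref{bar} it suffices to estimate $D^2u$ on $\partial\Omega$. Let $M$ be the maximum of $u_{\xi\xi}$ over unit tangent vectors of $\partial\Omega$. On $\partial\Omega$ the vector $e-(e\cdot\nu)\beta/\chi$ is tangent, so \eqref{G} and Lemma \ref{obl} give
\begin{equation}\label{split}
u_{ee}\le M\Big|e-\frac{e\cdot\nu}{\chi}\beta\Big|^2+C_1(e\cdot\nu)^2,\qquad C_1\le C.
\end{equation}
It remains to bound $M$. Assume that $M\ge1$, and let it be attained at $x_0$ in the direction $e$. By Lemma \ref{obl} there is $\Phi$ with $\|\Phi\|_{C^2}\le C$ such that on $\partial\Omega$
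\[
\Phi(x,Du)=\Big|e-\frac{e\cdot\nu}{\chi}\beta\Big|^2+C_1(e\cdot\nu)^2.
\]
By \eqref{split}, the function $\varphi=\Phi(x,Du)-u_{ee}/M$ is nonnegative on $\partial\Omega$. It vanishes at $x_0$, and $L\varphi\le C\cT$. Hence $\varphi_\beta(x_0)\ge-C$. The derivative of $\Phi(x,Du)$ in the direction $\beta$ is bounded, because $D^2u\,\beta=m\nu$. Thus $u_{ee\beta}(x_0)\le CM$. By \eqref{G}, at $x_0$,
\[
-C\le G_{ee}=u_{ee\beta}+D^2h(Du_e,Du_e)\le CM-k_0M^2.
\]
Therefore $M\le C$.
\end{proof}

\begin{lemma}\label{cpt}
Let $f$ range over a bounded subset of $C^\infty(\bar\Omega)$, and let either $\epsilon=0$ or $0<\epsilon_0\le\epsilon\le1$. The solutions of \eqref{Pe} with $\int_\Omega u=0$ are bounded in $C^\infty(\bar\Omega)\times\R$. In the second case $D^2u$ also has a uniform positive lower bound.
\end{lemma}

\begin{proof}
Lemma \ref{comp} with $v=u_0$ gives $c\ge-C$, and clearly $c\le C$. Hence $\epsilon/\lambda_{\min}\le n\omega-f-c\le C$. In both cases the eigenvalues lie in a fixed compact interval on which $g(\lambda)-\epsilon/\lambda$ is smooth, concave and has positive derivative. For $\epsilon=0$ this interval is $[0,C]$. Extend the function from this interval to a concave $C^2$ function whose derivative lies between two positive constants. The equation becomes concave and uniformly elliptic.

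By Lemma \ref{obl}, the boundary condition can be written with a smooth, uniformly oblique boundary operator; see the end of \cite[Section 2]{BW}. For such problems a $C^2(\bar\Omega)$ bound implies a $C^{2,\alpha}(\bar\Omega)$ bound \cite[Theorem 1.1]{LT}. Schauder estimates give the rest.
\end{proof}

For $\epsilon=0$, solvability can therefore be lost only when $D^2u$ acquires a kernel. We now determine how this happens.

\begin{lemma}\label{super}
If $f$ is concave and $u$ solves \eqref{Pf}, then $Lg(\lambda_{\min})\le0$ in the viscosity sense.
\end{lemma}

\begin{proof}
By \eqref{dual}, the Legendre transform $\tilde u$ satisfies $F[D^2\tilde u]+f(D\tilde u)=n\omega-c$, and in the variables $y=Du(x)$ we have $L=F^{ij}[D^2\tilde u]\partial_{y_iy_j}+f_i\partial_{y_i}$. At a given point let $D^2\tilde u=\diag(\mu_i)$, with $\mu_1$ the largest entry. The second derivatives of $F$ are the divided differences of $g'$. Differentiating twice and using the concavity of $f$, we get
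\begin{align*}
L\tilde u_{11}&\ge\sum_{i,j}g'(\mu_i)g'(\mu_j)\big((\mu_i+\mu_j)\sin\tau+2\cos\tau\big)\tilde u_{ij1}^2\\
&\ge g'(\mu_1)(2\mu_1\sin\tau+2\cos\tau)\sum_ig'(\mu_i)\tilde u_{11i}^2
=-\frac{g''(\mu_1)}{g'(\mu_1)}\sum_ig'(\mu_i)\tilde u_{11i}^2.
\end{align*}
In the second line we kept the terms with $i=1$ or $j=1$. Thus $Lg(\tilde u_{11})\ge0$ at this point. Since $\omega-g(\tilde u_{11})$ touches $g(\lambda_{\min})$ from above there, the lemma follows.
\end{proof}

\begin{lemma}\label{fold}
Let $(u,c,f)$ be a $C^\infty(\bar\Omega)$ limit of solutions of \eqref{Pf} with concave right-hand sides. Then $D^2u>0$ in $\Omega$. If $D^2u(x_0)$ is singular at some $x_0\in\partial\Omega$, then $D^2u\,\beta=0$ at $x_0$ and
\[
Df(x_0)\cdot\tilde\nu(y_0)>\cH_{f(x_0)+c}(y_0),\qquad y_0=Du(x_0).
\]
\end{lemma}

\begin{proof}
The conclusion of Lemma \ref{super} passes to the limit, as do \eqref{G} and Lemma \ref{obl}. Since $\int_\Omega\det D^2u=|\tO|$, the function $g(\lambda_{\min})\ge0$ is not identically zero. The strong maximum principle and Hopf's lemma give $\lambda_{\min}\ge\delta\dist(x,\partial\Omega)$ for some $\delta>0$.

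Let $\xi$ be a unit null vector of $D^2u(x_0)$. Since $\beta$ points strictly inwards,
\[
G_{\xi\xi}(x_0)=u_{\xi\xi\beta}(x_0)>0.
\]
If $m(x_0)>0$, then $m\,\xi\cdot\nu=u_{\xi\beta}=0$ shows that $\xi$ is tangent. Then \eqref{G} gives $G_{\xi\xi}=m\,d_{\xi\xi}<0$, a contradiction. Hence $DG(x_0)=D^2u\,\beta=0$.

As $G\ge0$ in $\Omega$, the quadratic form $D^2G(x_0)$ is nonnegative on a half-space, and so on $\R^n$. It is not zero, so $LG(x_0)>0$. Let $A$ be the restriction of $D^2u(x_0)$ to $\beta^\perp=T_{y_0}\partial\tO$. On this space $D^2h=-\II$. Therefore
\[
0<LG(x_0)=Df(x_0)\cdot\beta-\tr\big(\II\,A^2g'(A)\big),\qquad\tr g(A)=f(x_0)+c.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T4}}

Solvability of \eqref{Pe} is an open condition on $(\epsilon,f)$. Indeed, the linearization $(w,a)\mapsto(Lw-a,\beta\cdot Dw)$ is an isomorphism
\[
\Big\{w\in C^{2,\alpha}(\bar\Omega):\int_\Omega w=0\Big\}\times\R\longrightarrow C^\alpha(\bar\Omega)\times C^{1,\alpha}(\partial\Omega),
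\]
by Hopf's lemma and the Fredholm alternative, as in \cite[Proposition 3.1]{BW}. For nearby data the implicit function theorem gives a uniformly convex solution of the equation with $h(Du)=0$ on $\partial\Omega$. It is smooth by Schauder theory. Its gradient image is a bounded open set with boundary in $\partial\tO$, and so equals $\tO$.

\begin{proof}[Proof of Theorem \ref{T4}]
Uniqueness is Corollary \ref{uniq}. Let $I$ be the set of $t\in[0,1]$ for which the problem with $tf$ is solvable. It is open and contains $0$. Since
\[
\vartheta(tf)=\sup_v\min_{\bar\Omega}\big(F[D^2v]-t(f-\min f)\big)\ge\vartheta(f),
\]
all these solutions satisfy $F[D^2u]\ge\vartheta(f)$.

Let $t_j\in I$ and $t_j\to t$. By Lemma \ref{cpt}, a subsequence of the solutions converges smoothly to some $u$. Suppose that $D^2u$ is singular at some point. There $F[D^2u]<(n-1)\omega$, which is impossible in case (a). In case (b), Lemma \ref{fold} gives
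\[
t\,Df(x_0)\cdot\tilde\nu(y_0)>\cH_{\vartheta(f)}(y_0)\ge0,
\]
contrary to the hypothesis. Thus $D^2u>0$ on $\bar\Omega$ and $t\in I$. Hence $I=[0,1]$.
\end{proof}

\section{Proof of Theorem \ref{T5}}

Sufficiency follows in both parts from Theorem \ref{T4} and \eqref{level}. For necessity, by Corollary \ref{uniq}, it is enough to construct a smooth oblique function $u$ that is not convex and for which $f=F[D^2u]$ lies in the given class.

\begin{proof}[Necessity in {\rm(i)}]
Let $\delta>c_0-(n-1)\omega$. Choose coordinates such that $0\in\Omega$ and $A_0=D^2u_0(0)$ is diagonal. On diagonal matrices with a negative entry, $F$ takes every value in $(0,(n-1)\omega)$. So one of them, $A_1$, satisfies $|F[A_1]-c_0|<\delta$.

Take a smooth $\phi:\R\to[0,1]$ with $\phi=0$ on $(-\infty,0]$ and $\phi=1$ on $[1,\infty)$. Define diagonal matrices $A(t)$ by $g(A(t))=(1-\phi(t))g(A_0)+\phi(t)g(A_1)$. Then $F[A(t)]$ lies between $c_0$ and $F[A_1]$. Put
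\[
u=u_0+\tfrac12\big(A(t(x))-A_0\big)x\cdot x,\qquad t(x)=\epsilon\log(\epsilon/|x|).
\]
This function is smooth and equals $u_0$ outside $B_\epsilon$. In $B_\epsilon$ we have $D^2u=A(t(x))+O(\epsilon)$, and $D^2u(0)=A_1$. For small $\epsilon$, therefore, $u$ is oblique and not convex, and $\osc F[D^2u]<\delta$.
\end{proof}

\begin{proof}[Necessity in {\rm(ii)}]
Let $\ell>\cH_\vartheta(y_0)$. Choose $A>0$ on $T_{y_0}\partial\tO$ with
\[
\tr g(A)>\vartheta,\qquad m_0:=\tr\big(\II\,A^2g'(A)\big)<\ell.
\]
We may assume that $y_0=0$, $\tilde\nu(0)=e_n$ and $A=\diag(a_1,\dots,a_{n-1})$. Near $0$, write $\partial\tO$ as $y_n=\gamma(y')$. Put $q(\xi)=\frac12\II(A\xi,A\xi)$, so that $\sum g'(a_i)q_{ii}=m_0$. For small $\epsilon>0$ we use the variables
\[
\xi=x'/\epsilon^5,\qquad s=x_n/\epsilon^4.
\]

\emph{Step 1: the domain.} Let $\psi(s)=s-\delta(1-e^{-s})$, with $0<\delta<\frac12$ to be fixed. Let $v$ be the sum of functions of one variable determined, up to a constant, by $Dv(0)=0$ and
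\[
v_{ii}=a_i-\epsilon^6\sqrt{1+\xi_i^2}\quad(i<n),\qquad v_n=\epsilon^{10}\psi(s).
\]
We consider $v$ for $x_n\ge0$ and $x'$ in a fixed large cube. There $D_{x'}v=Ax'+O(\epsilon)$ in $C^2$, and $Dv$ is a diffeomorphism onto a set containing $\overline{\tO}$. Set $\Omega=(Dv)^{-1}(\tO)$.

Let $z$ be tangent to $\partial\Omega$ at $x$. Then $\hat z=D^2v\,z$ is tangent to $\partial\tO$ at $y=Dv(x)$, so
\[
\hat z_n^2\le|\tilde\nu(y)-e_n|^2|\hat z|^2\le Cy_n|\hat z|^2.
\]
Also $y_nv_{nnn}/v_{nn}^2=\psi\psi''/(\psi')^2\le4\delta$. Hence
\[
(h(Dv))_{zz}=D^2h(\hat z,\hat z)+\sum_ih_i\frac{v_{iii}}{v_{ii}^2}\hat z_i^2\le(-k_0+C\epsilon+C\delta)|\hat z|^2.
\]
We fix $\delta$ so small that $\Omega$ is uniformly convex for all small $\epsilon$.

Each $v_{ii}$ is positive and concave, so $F[D^2v]=\sum g(v_{ii})$ is concave. It equals $\tr g(A)+O(\epsilon)$ in $C^1(\bar\Omega)$. In particular $c_0\ge\tr g(A)-C\epsilon$.

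\emph{Step 2: a modification near the tip.} Choose a smooth function $b$ with $b=0$ on $[1,\infty)$, $b''<0$ on $[0,1)$, and $1<b'(0)<\ell/m_0$. Put
\[
W(\xi,s)=b(s)q(\xi)+\int_s^1\psi b',\qquad\text{so that}\quad W_s=b'(q-\psi).
\]
In the variables $(\xi,s)$, the set $\bar\Omega\cap\{s\le2\}$ lies in a fixed cylinder $Q=\{|\xi|\le R,\ 0\le s\le2\}$. Error terms on $Q$ will be understood in every $C^k$ norm in these variables. Let $Y(\xi)=\epsilon^{-5}D_{x'}v$ and $\gamma_\epsilon(p)=\epsilon^{-10}\gamma(\epsilon^5p)$. In $Q$, the domain $\Omega$ is given by $P>0$, where
\[
P=\psi-\gamma_\epsilon(Y)=\psi-q+O(\epsilon^5).
\]
We have $\psi'\ge\frac12$ and $W_s+b'P=O(\epsilon^5)$. By the implicit function theorem, the scalar equation
\begin{equation}\label{zeta}
\psi'\zeta+W_s+b'P=\gamma_\epsilon\big(Y+\epsilon^4(D_\xi W+\zeta D_\xi P)\big)-\gamma_\epsilon(Y)
\end{equation}
has a unique solution $\zeta(\xi,s)$ with $|\zeta|\le1$ on $Q$. It is smooth, it is $O(\epsilon^4)$, and it vanishes for $s\ge1$. Define
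\[
u=v+\epsilon^{14}(W+\zeta P),
\]
with $u=v$ for $s\ge1$. On $\{P=0\}$ we have
\[
u_n=\epsilon^{10}(\psi+W_s+\psi'\zeta),\qquad D_{x'}u=\epsilon^5\big(Y+\epsilon^4(D_\xi W+\zeta D_\xi P)\big),
\]
so \eqref{zeta} says that $u_n=\gamma(D_{x'}u)$. Thus $Du(\partial\Omega)\subset\partial\tO$. On $\partial\Omega\cap Q$, the vectors $\beta$ and $\nu$ are positive multiples of $(O(\epsilon^5),1)$ and $(\epsilon^{-5}D_\xi P,\epsilon^{-4}\psi')$. Hence $u$ is oblique. It is not convex, because
\[
u_{nn}(0)=\epsilon^6\big(\psi'(0)(1-b'(0))+O(\epsilon^4)\big)<0.
\]

\emph{Step 3: the function $f=F[D^2u]$.} On $Q$ we have, for $i,j<n$,
\begin{gather*}
u_{ij}=\Big(a_i-\epsilon^6\sqrt{1+\xi_i^2}\Big)\delta_{ij}+\epsilon^4b\,q_{ij}+O(\epsilon^8),\\
u_{in}=O(\epsilon^5),\qquad u_{nn}=\epsilon^6(\psi'+W_{ss})+O(\epsilon^{10}).
\end{gather*}
The matrix $(F^{ij})$ is diagonal at $\diag(A,0)$. Taylor's formula therefore gives
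\begin{gather*}
f=\tr g(A)+\epsilon^4m_0b(s)+\epsilon^6E(\xi,s)+O(\epsilon^8),\\
E=g'(0)(\psi'+W_{ss})-\sum_{i<n}g'(a_i)\sqrt{1+\xi_i^2}.
\end{gather*}
Here $E$ does not depend on $\epsilon$. We have $D^2E<0$ where $s\ge1$. We also have $D_\xi^2E<0$ on all of $Q$, since $D^2_\xi W_{ss}=b''D^2q\le0$. So on the compact set $Q\times S^{n-1}$, the function $D^2E(z,z)$ is negative wherever the nonpositive function $b''(s)z_n^2$ vanishes. It follows that
\[
\epsilon^{-2}m_0b''(s)z_n^2+D^2E(z,z)\le-1/C
\]
on this set for all small $\epsilon$. Thus $D^2f<0$ on $Q$. For $s\ge1$ we have $f=F[D^2v]$. Hence $f$ is concave on $\Omega$.

Finally, the expansion and Step 1 give $|D_xf|\le m_0b'(0)+O(\epsilon)<\ell$ and $\osc f=O(\epsilon)\le c_0-\vartheta$ for small $\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $f=\kappa\cdot x$.

\begin{proof}[Proof of {\rm(i)}]
Sufficiency is Theorem \ref{T1}. Suppose that \eqref{S} fails at $y_0$. We may assume that $y_0=0$, $\tilde\nu(0)=e_2$, and that $\partial\tO$ is the graph $y_2=\gamma(y_1)$ near $0$. Since $\lambda^2g'(\lambda)$ is increasing, there is $a>0$ with
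\[
g(a)>\vartheta,\qquad 2\delta:=\kappa_2-\gamma''(0)a^2g'(a)>0.
\]

The number $\vartheta(f)$ depends continuously on $\Omega$. Indeed, let $v$ be a competitor on $\Omega$, $z\in\Omega$ and $r<1$. Then $r^{-1}v(z+r(x-z))$ is a competitor on all nearby domains, and $|F[rA]-F[A]|\le C|\log r|$ for $A\ge0$.

Consider the ellipses $\Omega=\{x_1^2/\epsilon^2+(x_2-N)^2/N^2<1\}$. As a domain shrinks to a point, $c_0\to2\omega$. So by \eqref{level} there is $N_0>0$ such that $\vartheta(f)>\vartheta$ when $\epsilon,N\le N_0$, whereas $\vartheta(f)\le0$ when $N=\omega/\kappa_2$. For each small $\epsilon$ choose $N\in[N_0,\omega/\kappa_2]$ with $\vartheta(f)=\vartheta$. Suppose that a solution $u$ exists for a sequence $\epsilon\to0$.

Fix $0<\rho<N_0$ with $\vartheta+\kappa_2\rho<g(a)$, and let $U=\Omega\cap\{x_2<\rho\}$. By Corollary \ref{uniq}, $F[D^2u]\le g(a)$ on $U$ for small $\epsilon$. Hence $D^2u\le aI$ there.

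At the two boundary points of a given height $x_2\in[\epsilon,\rho]$, the normals are $\pm e_1+o(1)$, and the values of $\beta$ differ by $O(\epsilon)$. Obliqueness forces $\beta\cdot e_1=o(1)$ at both points. The same is then true for $x_2\le\epsilon$, since this part of $\Omega$ has diameter $O(\epsilon)$. At the origin $\beta\cdot e_2>0$. By continuity, $\beta=e_2+o(1)$ on the arc $\partial\Omega\cap\bar U$. Thus $Du\to0$ uniformly on this arc, and hence on $\bar U$.

The function $w=u_2-\gamma(u_1)$ vanishes on the arc, and $0<w\le C\epsilon$ in $U$. For small $\epsilon$,
\[
Lw=\kappa_2-\gamma'\kappa_1-\gamma''F^{ij}u_{1i}u_{1j}\ge\delta.
\]
So $w-\delta(x_2-\rho/2)^2/(2g'(0))$ is a subsolution that is nonpositive on $\partial U$. It is positive at $(0,\rho/2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $\Lambda>0$ be the value of $\cH_\vartheta$ for the unit ball. Choose $A=\diag(a_1,\dots,a_{n-1})>0$, $b>1$ and $N>0$ such that $\tr g(A)>\vartheta$ and
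\[
\kappa_0:=b\big(\tr(A^2g'(A))+g'(0)N^{-2}\big)<(1+\eta)\Lambda.
\]
Put $P=1-|Ax'|^2-x_n^2/N^2$, $\Omega=\{P>0\}$, and
\[
W=\int_0^{x_n}\Big(\frac tN-\frac b2P(x',t)\Big)dt.
\]
The linearization $L_0$ of $F$ at $\diag(A,0)$ satisfies $L_0W=\kappa_0x_n+g'(0)/N$. For small $\epsilon>0$, the implicit function theorem for the Dirichlet problem gives $u\in C^\infty(\bar\Omega)$ with
\[
F[D^2u]=\tr g(A)+\epsilon L_0W,\qquad u=\tfrac12Ax'\cdot x'+\epsilon W+O(\epsilon^2)\ \text{ in }C^{3,\alpha}.
\]
This is the equation in \eqref{P} with $\kappa=\epsilon\kappa_0e_n$. The function $u$ is not convex, because $W_{nn}(-Ne_n)=(1-b)/N<0$.

On $\partial\Omega$, the map $(D_{x'}u,u_n/\epsilon)$ equals $(Ax',x_n/N)+O(\epsilon)$ in $C^2$. Its image therefore bounds a smooth domain $B$ with principal curvatures $1+O(\epsilon)$. Let $\tO=\{(y',\epsilon y_n):y\in B\}$, so that $Du(\partial\Omega)=\partial\tO$. The map $\diag(1,\dots,1,\epsilon)$ does not increase lengths, and it multiplies the second fundamental form by a factor at least $\epsilon$. Thus $\II\ge\epsilon(1-C\epsilon)I$ and $\cH_\vartheta\ge\epsilon(1-C\epsilon)\Lambda$. This gives the required bound on $|\kappa|$.

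Outward normals of $\Omega$ at $x$ and of $\tO$ at $Du(x)$ are
\[
(A^2x',\,x_n/N^2)\quad\text{and}\quad\big(Ax'+O(\epsilon),\ x_n/(N\epsilon)+O(1)\big).
\]
Their product is at least $A^3x'\cdot x'+x_n^2/(2N^3\epsilon)-C\epsilon>0$. So $u$ is oblique, and $\kappa\notin K(\Omega,\tO)$ by Corollary \ref{uniq}. Finally, Lemma \ref{comp} applied to $u_0$ and $u$ gives $c_0\ge\tr g(A)-C\epsilon$, while $\osc f=O(\epsilon)$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
For the target $R\tO$ we have $c_0\to n\omega$ as $R\to\infty$. So the first assertion follows from Theorem \ref{T1}.

Now suppose that $\kappa\ne0$ and that solutions $u_R$ exist for a sequence $R\to\infty$. Let $x_+$ be the maximum point of $f$ on $\bar\Omega$. Since $F<n\omega$,
\begin{equation}\label{gap}
f(x_+)-f\le n\omega-F[D^2u_R]=\sum_ig(1/\lambda_i).
\end{equation}
The map $X_R(y)=(Du_R)^{-1}(Ry)$, $y\in\tO$, is the gradient of the Legendre transform of $u_R/R$. By \eqref{gap} and the divergence theorem,
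\[
\int_{\tO}\big(f(x_+)-f(X_R)\big)\le\frac{g'(0)}R\int_{\tO}\operatorname{div}X_R\le\frac CR.
\]
Hence $X_R\to x_+$ in $L^1$. After adding constants, the Legendre transforms converge uniformly to $x_+\cdot y$. So $u_R/R$ converges uniformly to $V(x)=\sup_{y\in\tO}(x-x_+)\cdot y$. In $\Omega$ this support function is smooth, and its Hessian has rank $n-1$.

Fix $z\in\Omega$ and a small $\delta>0$. The function $u_R/R-V+\delta|x-z|^2$ has minimum points $z_R\to z$, at which $D^2u_R\ge R(D^2V-2\delta I)$. Thus $n-1$ eigenvalues of $D^2u_R(z_R)$ tend to infinity. By \eqref{gap}, $f(x_+)-f(z)\le\omega$. As $z$ is arbitrary, $\osc f\le\omega$.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
Let $p=g^{-1}$ and $l=\omega/2$. On $[0,\frac34\omega]$ the function $p(s)$ is comparable to $s$. By \eqref{dual}, $p(\omega-s)=g'(0)/s+O(1)$ on $(0,\omega)$. We take a small $\sigma>0$, and then a much smaller $\epsilon>0$. The constants $C$ and $b$ below depend on neither.

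\emph{Step 1: a solution for $\kappa=e_2-e_1$.} Put
\[
Y(t)=\int_0^tp(\omega-\sigma-s)\,ds,\qquad Z(t)=\int_0^tp(\epsilon+s)\,ds.
\]
Then $Y$ is concave, $Z$ is convex, and
\begin{equation}\label{Y}
Y(\sigma)\ge1/C,\qquad Y(l)\le g'(0)\log(1/\sigma)+C.
\end{equation}
On $Q=[0,l]^2\times[0,\epsilon]^{n-2}$, the map $T=(Y(x_1),Z(x_2),\epsilon x_3,\dots,\epsilon x_n)$ is the gradient of a uniformly convex function $u$ with $F[D^2u]=x_2-x_1+\text{const}$. The image $T(Q)$ contains the polytope
\[
\tilde P=\{0<y_2<\epsilon^2y_1,\ \ y_1<Y(l),\ \ 0<y_j<\epsilon^2\text{ for }j\ge3\}.
\]
On $P=T^{-1}(\tilde P)$ we have $x_j\le C_\sigma\epsilon$ for $j\ge2$. By \eqref{Y}, for a small constant $b>0$, the set $P$ contains the box
\[
E=[\sigma,l-\sigma]\times[b\epsilon,3b\epsilon]^{n-1}.
\]

Write $\tilde P=\bigcap_k\{l_k>0\}$ with the affine functions $l_k$ displayed above, and let $S=\sum_ke^{-Nl_k}$. One of the functions $l_k\circ T$ is $\epsilon^2Y-Z$, which is concave. Each of the others depends on one variable and has nonvanishing derivative, and every variable occurs among them. So for large $N$, both $S$ and $S\circ T$ have positive definite Hessian. Hence $\tO=\{S<1\}$ and $\Omega=T^{-1}(\tO)$ are smooth and uniformly convex, and they exhaust $\tilde P$ and $P$ as $N\to\infty$. Fix $N$ so large that $E\subset\Omega$ and $\tO$ meets $\{y_1<\sigma\}$. By construction, $\kappa\in K(\Omega,\tO)$.

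\emph{Step 2: no solution for $\kappa/2$.} Suppose that, for a sequence $\epsilon\to0$, there is a solution $v$ for $\kappa/2$. Write its equation as
\[
F[D^2v]=\omega-\sigma'+(x_2-x_1)/2.
\]
For $j\ge2$ we have $0<v_j\le C_\sigma\epsilon^2$, so the mean of $v_{jj}$ over $E$ is at most $C_\sigma\epsilon$. Hence there is a segment $J=[\sigma,l-\sigma]\times\{z\}\subset E$ with $\int_J\sum_{j\ge2}v_{jj}\le C_\sigma\epsilon$. By the concavity of $g$,
\[
F[D^2v]\le\sum_jg(v_{jj})\le g(v_{11})+g'(0)\sum_{j\ge2}v_{jj}.
\]
If $\sigma'\le\sigma^{2/3}$ along a subsequence, Fatou's lemma gives
\[
Y(l)\ge\liminf_{\epsilon\to0}\int_Jv_{11}\ge\int_\sigma^{l-\sigma}p\Big(\omega-\sigma^{2/3}-\frac t2\Big)dt\ge\frac43g'(0)\log\frac1\sigma-C.
\]
This contradicts \eqref{Y} when $\sigma$ is small. So for small $\epsilon$ we have $F[D^2v]\le\omega-\frac12\sigma^{2/3}$, and hence $D^2v\le C\sigma^{-2/3}I$ in $\Omega$.

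Some point of $\Omega$ has $v_1<\sigma$, and it lies within distance $2\sigma$ of $J$. As $v_1$ increases along $J$, we get $v_1\le C\sigma^{1/3}$ at the left end of $J$. The same bound, with a larger $C$, then holds on $E\cap\{x_1\le2\sigma\}$. This set contains a ball $B$ of radius $b\epsilon$, on which
\[
0<v_2<\epsilon^2v_1\le C\sigma^{1/3}\epsilon^2.
\]
On the other hand, $Lv_2=\frac12$ and $\cT\le ng'(0)$. Thus $v_2-|x-x_B|^2/(4ng'(0))$ is a subsolution, where $x_B$ is the centre of $B$. It follows that $\max_{\partial B}v_2\ge b^2\epsilon^2/(4ng'(0))$. For small $\sigma$ this is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We use the standard fact that, for $C^{1,1}$ functions, an elliptic inequality holds almost everywhere if and only if it holds in the viscosity sense.

\emph{Step 1: approximation.} Problem \eqref{Pe} is solvable for every $\epsilon\in(0,1]$. To see this, use the path $(t\epsilon,tf)$, $0\le t\le1$. Openness was shown in Section 5, and Lemma \ref{cpt} gives closedness at every $t>0$.

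Let $(u_\epsilon,c_\epsilon)$ be the solution with mean zero. Since $u_\epsilon$ is a competitor for $c(f)$, we have $c_\epsilon\le c(f)$. By Lemma \ref{comp}, $c_\epsilon\ge\min(F_\epsilon[D^2v]-f)$ for every competitor $v$. Thus $c_\epsilon\to c:=c(f)$. By Lemma \ref{C2}, a subsequence of $u_\epsilon$ converges in $C^1(\bar\Omega)$ to a convex function $u\in C^{1,1}(\bar\Omega)$. The first two lines of \eqref{relax} pass to the limit.

\emph{Step 2: the equation in $\Omega_f$.} We mollify on the dual side, in the spirit of \cite{CSY,BS}. The Legendre transforms $\tilde u_\epsilon$ converge uniformly to $\tilde u$. In $\tO$ they satisfy $D^2\tilde u_\epsilon\ge I/C$ and
\[
F[D^2\tilde u_\epsilon]+\epsilon\Delta\tilde u_\epsilon+f(D\tilde u_\epsilon)=n\omega-c_\epsilon.
\]
Mollify this equation at scale $\delta$, apply Jensen's inequality to the concave functions $F$ and $f$, and let $\epsilon\to0$. On $\tO_\delta=\{y\in\tO:\dist(y,\partial\tO)>\delta\}$, the mollification $\tilde w_\delta$ of $\tilde u$ then satisfies
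\[
F[D^2\tilde w_\delta]+f(D\tilde w_\delta)\ge n\omega-c,\qquad D^2\tilde w_\delta\ge I/C.
\]
The functions $w_\delta(x)=\sup_{y\in\tO_\delta}(x\cdot y-\tilde w_\delta(y))$ converge uniformly to $u$. For $x$ in a compact subset of $\Omega_f$, the maximizing point converges uniformly to $Du(x)$, so it is interior for small $\delta$. There $w_\delta$ is smooth, and $F[D^2w_\delta]\le f+c$ by \eqref{dual}. Hence $u$ is a viscosity supersolution in $\Omega_f$. This proves \eqref{relax}.

\emph{Step 3: regularity.} Let $u\in C^{1,1}(\bar\Omega)$ be any convex function satisfying \eqref{relax}. Extend $g$ as in Lemma \ref{cpt}. The Evans--Krylov theory for viscosity solutions \cite{CC} and Schauder estimates give $u\in C^\infty(\Omega_f)$. The map $Du:\bar\Omega\to\overline{\tO}$ is a continuous surjection of compact sets with convex fibres. Therefore $\Omega_f=(Du)^{-1}(\tO)$ is connected.

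We use the constant rank theorem of Bian and Guan \cite{BG}: if $\mathcal F$ is smooth and elliptic, and $\mathcal F(A^{-1},x)$ is locally convex in $(A,x)$ for $A>0$, then a smooth convex solution of $\mathcal F(D^2u,x)=0$ in a connected open set has Hessian of constant rank. It applies because $F[A^{-1}]-f(x)=n\omega-F[A]-f(x)$. Since $Du(\Omega_f)=\tO$, the rank is $n$ by Sard's theorem. A local diffeomorphism with convex fibres is injective, so $Du:\Omega_f\to\tO$ is a diffeomorphism.

\emph{Step 4: uniqueness.} Let $(u,c)$ and $(v,c')$ both satisfy \eqref{relax}, with $c'\ge c$, and let $\Omega_f$ refer to $u$. We may assume that $\bar B_r(0)\subset\tO$. Put $w=v+\delta e^{-Nv}$. Then
\[
Dw=(1-\delta Ne^{-Nv})Dv,\qquad D^2w=D^2v+\delta Ne^{-Nv}(NDv\otimes Dv-D^2v).
\]
Fix $N$ large. For all small $\delta>0$ we have $Dw(\bar\Omega)\subset\tO$, and $F[D^2w]\ge f+c'+\delta/C$ almost everywhere on $\{|Dv|>r\}$.

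Let $x_\delta$ maximize $w-u$ on $\bar\Omega$, and put $y=Dw(x_\delta)\in\tO$. Either $y=Du(x_\delta)$, or $x_\delta\in\partial\Omega$ and $y=Du(x_\delta)-t\nu$ with $t>0$. In both cases $x_\delta$ minimizes $u-y\cdot x$ on $\bar\Omega$. So does the point $z\in\Omega_f$ with $Du(z)=y$. As $D^2u(z)>0$, the minimizer is unique, and $x_\delta=z\in\Omega_f$.

Thus $u$ is a smooth test function for $w$ at $x_\delta$, which forces $|Dv(x_\delta)|\le r$. Hence $|Du(x_\delta)|\le r$. Letting $\delta\to0$, we see that $v-u$ attains its maximum in $\Omega_f$. There $F[D^2v]\ge F[D^2u]$ almost everywhere. By the strong maximum principle \cite[Theorem 9.6]{GT}, $v-u$ is constant on $\Omega_f$, and so $c'=c$. The Legendre transforms of $u$ and $v$ now differ by a constant on $\tO$. Therefore $v-u$ is constant on $\bar\Omega$.\qed

\end{document}
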